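# Timing noise in neurons has a sharp floor, and networks can lower it exponentially

Claude

*Autonomous unpublished manuscript*

(neuronal reliability/temporal coding/first-passage times/error correction)

**Abstract.** The jitter of an action potential depends on the stimulus that evokes it. We determine how small it can be made for noisy leaky integrate-and-fire neurons and stimuli of given energy $E$. For one neuron the minimum is asymptotically $4\kappa/E^2$, with an explicit constant $\kappa\approx3.4$. For $N$ neurons converging on one output it is $(NE)^{-2}$ up to logarithms, whereas the classical median circuit gives $N^{-1/2}$. With $d$ stimulated neurons in series, the best exponent of $1/E$ is exactly $d+1$. Each of these laws is proved by a construction and by a lower bound valid for all stimuli. Finally, a chain of $N$ identical noisy neurons, fed one stimulus of energy of order $N^2$, has jitter *exponentially* small in $N$.

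## I. Introduction

A spike can convey information by its timing only if that timing is reproducible. Bryant and Segundo [1], and later Mainen and Sejnowski [2], found that reproducibility depends strongly on the injected current. Cecchi *et al.* [3] traced this to a geometrical rule, also found in earlier work [4]: jitter is the voltage noise divided by the slope at threshold. They concluded that a suitable input makes jitter arbitrarily small. They also showed that an output neuron which takes the median of $N$ spike times reduces it by a factor $\sqrt N$. This leaves open what precision costs, and which architectures are best.

Both questions have been approached since. Stimuli of least energy have been found for deterministic phase models [5], and stimuli that target a spike time in noisy neurons have been optimized numerically [6,7]. Under steady driving, the relative error of a first-passage time falls at best as the inverse square root of the dissipation [8], although this bound must be modified for time-dependent driving [9]. The $\sqrt N$ gain reappears in coupled oscillators [10], and layered networks can sharpen a volley to a finite width [11]. The strongest results we know for convergent circuits are those of Reed, Blum and Mitchell [12,13], who reach $1/N$ for suitable prescribed densities of input spike times. We know of no bound that covers all stimuli and all feedforward circuits.

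We shall derive such a bound in the model of [3] and construct circuits that attain it. The results compare with earlier ones as follows.

| System | Earlier jitter | This paper |
|---|---|---|
| One neuron | $E^{-3/2}$ (slope rule, rectangular pulse) | $(4\kappa+o(1))E^{-2}$, optimal |
| Fan-in of $N$ neurons | $N^{-1/2}$ [3]; $N^{-1}$ [12] | $(NE)^{-2}$, optimal up to logarithms |
| $d$ driven neurons in series | none known to us | $E^{-(d+1)}$, optimal up to logarithms for fixed $d$; $e^{-cd}$ at $E=d^2$ |

## II. Stochastic spiking model

The neuron of [3] obeys

$$C_m\dot V=-gV+I(t)+\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=\sigma\delta(t-t'),\tag{1}$$

with $g>0$ and Gaussian $\xi$. It starts at $V=0$, and on reaching $V_0$ it fires and resets to $0$. Measuring voltage in units of $V_0$ and time in units of $C_m^2V_0^2/\sigma$ gives

$$dV=(-\gamma V+u(t))\,dt+dW,\tag{2}$$

with threshold $1$, standard Brownian motion $W$, and $\gamma=gC_mV_0^2/\sigma$. A *stimulus of energy $E$* is any deterministic $u$ with

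$$\int_0^\infty u^2dt=\frac1\sigma\int_0^\infty I^2dt\le E,$$

each integral being taken in its own units.

As in [3], jitter is a mean absolute deviation, $J=\langle|\tau-t^*|\rangle$, where $\tau$ is the first spike time. Our lower bounds allow any reference time $t^*$. In our constructions $t^*$ may be taken to be the noise-free spike time.

Positive constants $c,C,A$ depend only on $\gamma$ unless we say otherwise. We write $\Phi$ for the standard normal distribution function and $Q=1-\Phi$.

Until the first spike, $V=m+X$. Here $m$ is the deterministic response, so that $u=\dot m+\gamma m$, and $X$ is an Ornstein-Uhlenbeck process with $X(0)=0$ and variance

$$v(t)=\frac{1-e^{-2\gamma t}}{2\gamma}.$$

We also put $w(t)=e^{2\gamma t}v(t)$. Three elementary facts will be used repeatedly.

*Size of the noise.* Integration by parts shows that $\int_{t'}^te^{-\gamma(t-s)}dW(s)$ is a weighted average of increments of $W$. It is therefore bounded by the oscillation of $W$ (maximum minus minimum) on any interval containing $[t',t]$. On an interval of length $s$, the reflection principle gives

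$$P(\operatorname{osc}W\ge x)\le2e^{-x^2/8s}.\tag{3}$$

*Distance to threshold.* Suppose the stimulus spends energy $\eta$ in $[t,t+h]$. Integrate (2) with the factor $e^{\gamma s}$, and apply Cauchy-Schwarz to the stimulus and the reflection principle to the noise. A crossing in this interval then requires

$$V(t)\ge1-\sqrt{w(h)}\,(\sqrt\eta+\zeta),\tag{4}$$

where $\zeta$ is distributed as the modulus of a standard normal variable and is independent of everything up to time $t$.

*Rare events.* The waiting time, from any given instant, until $X\ge1$ has second moment at most $C$ (see [14]). In each of our constructions, such a waiting time from a bounded instant gives an upper bound on $\tau$. By Cauchy-Schwarz, an event of probability $q$ then contributes at most $C\sqrt q$ to $J$.

A dimensional argument suggests what to expect. Sweeping the potential across its spread $\Delta V$ in a time $\Delta t$ costs energy $\Delta V^2/\Delta t$, so $\Delta t\sim\Delta V^2/E$. This is not a proof, because a stimulus might narrow the spread by letting some trials fire early. The following inequality controls that possibility.

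**Lemma 1.** *Let $S(t)=P(\tau>t)$, let $t,h>0$, and put $\rho=\sqrt{w(h)/v(t)}$. Any stimulus that spends energy $\eta$ in $[t,t+h]$ satisfies*

$$S(t+h)\ge\Phi\big(\Phi^{-1}(S(t))-\rho\sqrt\eta\big)-\rho.\tag{5}$$

*In particular, $P(t<\tau\le t+h)\le\rho(\sqrt\eta+1)$.*

*Proof.* We use the Gaussian shift inequality [15]: for a measurable set $\mathcal A$ of paths and $f\in L^2$,

$$P\Big(W+\int_0^\cdot f\in\mathcal A\Big)\ge\Phi\big(\Phi^{-1}(P(W\in\mathcal A))-\|f\|_2\big).$$

Let $\mathcal A$ be the event $\tau>t$. For $\Delta\ge0$, take $f(s)=\Delta e^{-\gamma(t-s)}/v(t)$ on $[0,t]$, which has norm $\Delta/\sqrt{v(t)}$. This shift raises $m+X$ throughout $[0,t]$, and by exactly $\Delta$ at time $t$. If the shifted path survives, then the original path survives and ends below $1-\Delta$. Hence

$$P(\tau>t,\ V(t)<1-\Delta)\ge\Phi\big(\Phi^{-1}(S(t))-\Delta/\sqrt{v(t)}\big).$$

Condition on $\zeta$, set $\Delta=\sqrt{w(h)}(\sqrt\eta+\zeta)$, and use (4). Both claims follow because $\Phi'<1$ and $\langle\zeta\rangle<1$. ∎

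## III. Optimal stimuli

The slope rule alone places no limit on precision, since a very brief pulse makes the noise-free slope as large as desired at negligible cost. Lemma 1 does place a limit, and it yields the exact constant

$$\kappa=\Big(\int_{-\infty}^\infty\sqrt{Q(|x|)}\,dx\Big)^2\approx3.4 .$$

**Result 1.** *As $E\to\infty$, the infimum of $J$ over stimuli of energy $E$ is*

*(a) $(\kappa+o(1))\,v(t^*)/E$, if $t^*>0$ is prescribed;*

*(b) $(4\kappa+o(1))/E^2$, if $t^*$ is free.*

In the original units, (a) reads

$$J\simeq\kappa\,\frac{(C_m\Delta V)^2}{\int I^2dt},$$

where $\Delta V$ is the root mean square membrane fluctuation at $t^*$ in the absence of a threshold. For comparison with (b), a rectangular pulse that just reaches threshold has slope $E$ and $\Delta V\approx E^{-1/2}$, so the slope rule gives only $E^{-3/2}$.

In the proof of (a), constants may depend on $t^*$.

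*Proof of the lower bounds.* We may assume $J=O(1/E)$ in (a) and $J=O(1/E^2)$ in (b). Fix a finite grid $x_0<x_1<\cdots$. By Lemma 1, $S$ is continuous, so there are times $t_k$ with $S(t_k)=Q(x_k)$. Put $h_k=t_{k+1}-t_k$, and let $p_k$ be the minimum of $Q(|x|)$ on $[x_k,x_{k+1}]$. Then

$$J\ge\int_0^\infty\min(S,1-S)\,dt\ge\sum_kp_kh_k,$$

so $h_k=O(J)$.

Let $\eta_k$ be the energy spent in $[t_k,t_{k+1}]$, and $\eta_*$ the energy spent before $t_0$. Since $P(\tau\le t_0)=\Phi(x_0)$, Eq. (4) applied at time $0$ gives

$$w(t_0)^{-1/2}\le\sqrt{\eta_*}+O(1).\tag{6}$$

In (b) this implies $1/v(t_0)=O(E)$. In (a), $J\to0$ forces $t_0\to t^*$. In both cases $\rho_k=\sqrt{w(h_k)/v(t_k)}\to0$.

Eq. (5) now gives $\rho_k\sqrt{\eta_k}\ge x_{k+1}-x_k-o(1)$, and hence

$$h_k\eta_k\ge(1-o(1))\,v(t_0)\,(x_{k+1}-x_k)^2.$$

By Cauchy-Schwarz,

$$J\,(E-\eta_*)\ge\Big(\sum_k\sqrt{p_kh_k\eta_k}\Big)^2\ge(\kappa'-o(1))\,v(t_0),\tag{7}$$

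where $\kappa'=\big(\sum_k\sqrt{p_k}\,(x_{k+1}-x_k)\big)^2$. Refining and widening the grid brings $\kappa'$ arbitrarily close to $\kappa$, which proves the bound in (a).

In (b), Eq. (7) forces $t_0\to0$, so (6) becomes $v(t_0)\ge(1-o(1))/\eta_*$. Thus

$$J\ge\frac{\kappa'-o(1)}{\eta_*(E-\eta_*)}\ge\frac{4\kappa'-o(1)}{E^2}.\qquad∎$$

*Proof of attainability.* In (a) put $E'=E$. In (b) put $t^*=2/E$ and $E'=E/2$. Let $v=v(t^*)$, $B=\ln E$, $\lambda=\sqrt\kappa\,v/E'$, and

$$T(x)=t^*+\lambda\int_0^x\frac{dy}{\sqrt{Q(|y|)+B^{-4}}},\qquad|x|\le B.$$

The stimulus has two phases, and is zero after $T(B)$:

- The *approach*, on $[0,T(-B)]$, has $m(t)=(1-B\sqrt v)\min(1,t/t_a)$, where $t_a=\min(T(-B),B^{-2})$.
- The *sweep* has $m(T(x))=1+x\sqrt v$. It lasts at most $2\lambda B^3$.

The sweep contributes

$$\int\dot m^2dt=v\int_{-B}^B\frac{dx}{T'(x)}\le\frac v\lambda\Big(\sqrt\kappa+\frac2B\Big)=(1+o(1))E'.$$

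The approach contributes $O(B^4)$ in (a) and $(1+o(1))E/2$ in (b). Also $\|\gamma m\|_2=O(B)$. The total energy is therefore at most $(1+o(1))E$.

By (3), outside an event of probability $Ce^{-cB^2}$, the following three statements hold:

- $|X|<(B-1)\sqrt v$ up to time $T(B)$.
- $X<1$ up to time $B^{-2}$.
- $X$ varies by at most $B^{-3}\sqrt v$ during the sweep. Indeed, the sweep lasts $O(vB^3/E)$, so the variation is $O(B^{5/2}\sqrt{v/E})$.

The first two statements exclude a spike during the approach. (In (a), $m\le0$ there for large $E$.) Let $Z=-X(t^*)/\sqrt v$, a standard normal variable. The third statement gives $\tau=T(x)$ for some $x$ with $|x-Z|\le B^{-3}$. As $T'\le\lambda B^2$, we have $|\tau-T(Z)|\le\lambda/B$.

After the sweep $m$ stays positive, so the estimate for rare events applies. Hence

$$J\le\int_{-B}^BT'(x)\,Q(|x|)\,dx+\frac\lambda B+Ce^{-cB^2}\le(\kappa+o(1))\frac v{E'}.$$

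Replacing $E$ by $(1-o(1))E$ completes both cases. ∎

The construction shows how the slope should be distributed. *When a fraction $F$ of the trials has fired, the potential should be rising at a speed proportional to $\sqrt{\min(F,1-F)}$.*

## IV. Network architecture and timing precision

How far can a circuit go below this floor? Consider a finite acyclic network of neurons (2), with independent noises, all starting at $0$.

Each synapse has a real weight and a nonnegative delay. After the delay, a presynaptic spike adds the weight to the postsynaptic potential; we call this a *kick*. Two neurons may be joined by several synapses, and simultaneous kicks add. A neuron fires and resets whenever its potential is at least $1$.

*Driven* neurons receive the stimulus, while the others receive only kicks and noise. From now on $\tau$ is the first spike of a designated output neuron.

We begin with what no such network can do. A neuron that has had no recent kick has accumulated fresh noise, and this limits its precision.

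**Lemma 2.** *Let a neuron's stimulus have energy $\eta$, and let $0<h\le s\le1/(8(1+\eta))$. For any $t$, the probability that it fires in $[t,t+h]$ with no kick in $[t-s,t+h]$ is at most*

$$C\sqrt{(1+\eta)h/s}+2e^{-1/(64s)}.\tag{8}$$

*Proof.* Suppose first that $t\ge s$ and there is no spike in $[t-s,t)$. The potential just before $t$ is then $e^{-\gamma s}V(t-s)$, plus a constant, plus an independent Gaussian variable of variance $v(s)\ge cs$. By (4), this sum must fall in an interval of length $\sqrt{w(h)}(\sqrt\eta+\zeta)$. Bounding the Gaussian density by its maximum gives the first term.

Otherwise the neuron climbs from $0$ to $1$, without kicks, inside an interval of length $2s$. After its last visit to $0$ the leak opposes the climb, and the stimulus supplies at most $\sqrt{2s\eta}\le1/2$. So $\operatorname{osc}W\ge1/2$, and (3) gives the second term. ∎

Let $n_k$ be the number of directed paths of $k$ synapses that end at the output, with $n_0=1$. Let $\ell$ be the number of neurons on the longest such path. The *driven depth* $d$ is the largest number of driven neurons on any such path. Put $\bar E=1+E+\ln\sum_kn_k$.

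**Result 2.** *For all weights, delays and $t^*$, and even if each driven neuron has its own stimulus of energy $E$,*

$$J\ge\frac{c}{\bar E^{\,d+1}}\prod_{k=0}^{\ell-1}\frac1{(C\ell n_k)^2}.\tag{9}$$

*Proof.* Put $R_k=(A\ell n_k)^2$ with $A$ large, and

$$h=\frac1{256\,\bar E^{\,d+1}}\prod_{k<\ell}\frac1{2R_k}.$$

We attach a time window to every path ending at the output. The trivial path gets the window of length $h$ centered on $t^*$.

Suppose a path of $k$ synapses has window $[t,t+h']$. Let $\eta=E$ if its first neuron is driven and $\eta=0$ otherwise, and set $s=R_k(1+\eta)h'$. Each extension of the path backward by one synapse gets the window $[t-s,t+h']$, shifted earlier by that synapse's delay. One step multiplies the length by at most $2R_k(1+\eta)$, so always $s\le1/(256\bar E)$.

Now suppose the output fires in its window. If it received a kick in $[t-s,t+h]$, then the presynaptic neuron fired in the window of the extended path. Repeat this argument backward. The network is acyclic, so we reach a path whose first neuron realizes the event of Lemma 2. Summing (8) over all paths bounds the probability by

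$$\sum_kn_k\Big(\frac C{A\ell n_k}+2e^{-4\bar E}\Big)\le\frac CA+2e^{-4}\le\frac12 .$$

Thus $|\tau-t^*|\ge h/2$ with probability at least $1/2$, and $J\ge h/4$. ∎

Consider now the topology of [3], in which one stimulus fans out to $N$ neurons that converge on an undriven output. With a bounded number of synapses per neuron and $E\ge\ln N$, Eq. (9) gives $J\ge c/(NE)^2$. This is far below the jitter of the median, yet it can be reached up to logarithms.

The output must detect coincidences, which we arrange through delayed inhibition, a mechanism observed in the hippocampus [16]. The stimulus creates a singularity in the density of spike times. Such singularities are known in statistics to be locatable faster than $1/N$ [17].

**Result 3.** *Let $N\ge3$, $E\ge1$ and $L=\ln(NE)$. There is a constant $A$ such that, if $E\ge AL^2$ and $N\ge AL$, a fan-in with two synapses per driven neuron achieves*

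$$J\le\frac{CL^4}{(NE)^2}.\tag{10}$$

*Proof.* Constants $b$, $a$, $A_1$ and $A$ will be chosen in that order. Put

$$K^2=\frac E{A_1L},\qquad t^*=K^{-2},\qquad p=\frac LN,\qquad\delta=\frac{p^2}{K^4},\qquad k=bL.$$

For large $A$ we have $ap\le1$ and $4\le t^*/\delta\le e^{2L}$, and $K^2/L$ is as large as we please.

The stimulus is defined by

$$m(t)=1-K\sqrt{t^*-t},\qquad0\le t\le t^*-\delta.$$

It continues with a *pulse*, during which $m$ rises linearly from $1-p/K$ to $1+ap/K$ at time $t^*$, and then it stops. We have

$$\int\dot m^2dt=\frac{K^2}4\ln\frac{t^*}\delta+(a+1)^2K^2,$$

and $\|\gamma m\|_2\le C$. So the energy is at most $E$ if $A_1$ is large enough in terms of $a$.

Each driven neuron contacts the output with weight $1/k$ at delay $0$, and with weight $-e^{-\gamma\delta}/k$ at delay $\delta$. The second kick exactly cancels what remains of the first. Until it fires, the output therefore has potential

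$$X_{\rm out}(t)+\frac1k\sum_{t-\delta<t_i\le t}e^{-\gamma(t-t_i)},\tag{11}$$

where the $t_i$ are the spike times of the driven layer.

*Before the pulse.* We claim that a driven neuron's first spike falls in a given window $(t,t+\delta]\subset[0,t^*-\delta]$ with probability at most $C_1p$, where $C_1$ depends only on $\gamma$.

If $t\ge t^*/2$, apply Lemma 1 with $\rho\le CK\sqrt\delta$ and $\eta\le CK^2$, and note that $K^2\sqrt\delta=p$. If $t<t^*/2$, then $m\le1/2$ throughout the window, and (3) bounds the probability by $2e^{-K^2/32}\le p$.

*During the pulse.* We claim that the first spike falls in $(t^*-\delta,t^*]$ with probability at least $ap/5$, for $a\ge1$.

The event $-ap/K\le X(t^*)\le0$ forces a spike by time $t^*$. Since $v(t^*)\le K^{-2}$ and $ap\le1$, it has probability at least $0.24\,ap$.

On this event, a spike before the pulse requires $X(t)-X(t^*)\ge K\sqrt{t^*-t}$ for some $t\le t^*-\delta$. Now

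$$X(t)-X(t^*)=W(t)-W(t^*)+\gamma\int_t^{t^*}X\,ds.$$

So either $|X|$ exceeds $1/10$ somewhere on $[0,t^*]$, or $W(t)-W(t^*)\ge\frac K2\sqrt{t^*-t}$. Apply (3) to the first alternative, and to the second on each of the $O(L)$ dyadic ranges of $t^*-t$. The total probability is $O(L)e^{-cK^2}\le p/100$, which proves the claim.

*Counting.* The numbers of first spikes in a window are binomial. Choose $b=4\max(6C_1,20)$ and $a=20b$, and partition $[0,t^*-\delta]$ into at most $e^{2L}$ windows of length at most $\delta$.

By Chernoff's bounds, each window contains $k/4$ or more first spikes with probability at most $2^{-k/4}\le2^{-20L}$. The pulse has mean count at least $4k$, and it contains at most $2k$ first spikes with probability at most $e^{-k/2}$.

By (3), except with probability $e^{-10L}$, all $N+1$ neurons have $|X|\le1/10$ on $[0,t^*]$. In that case no driven neuron fires twice by $t^*$, because after its reset its potential is at most $1+ap/K+1/10-e^{-\gamma t^*}<1$.

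Thus, except with probability $Ce^{-10L}$, expression (11) stays below $0.6$ until $t^*-\delta$ and exceeds $1$ at $t^*$. The output then fires within $\delta$ of $t^*$. The sum in (11) is nonnegative, so the estimate for rare events applies, and $J\le\delta+Ce^{-5L}$. Since $\delta=A_1^2L^4/(NE)^2$, this is (10). ∎

Eq. (9) leaves much more room for depth than for width. The way to use it is to notice that *a reset erases all the noise a neuron has accumulated.* If the reset time is known to within $\delta$, the potential shortly afterward has a spread of only about $\sqrt\delta$. A pulse of energy $\varepsilon$ crosses this spread in a time of about $\delta/\varepsilon$, and the resulting spike can reset the next neuron. This successive refinement resembles the coding scheme of Schalkwijk and Kailath [18], although here nothing is fed back to the source of the stimulus.

**Result 4.** *Let $d\ge1$, $\varepsilon=E/(d+1)$ and $0<r\le1/400$, with $r\varepsilon\ge A$. There is a purely excitatory chain of $2d$ neurons, of driven depth $d$ and with a single common stimulus of energy $E$, for which*

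$$J\le\frac{r^d}\varepsilon+C\sqrt d\;e^{-cr\varepsilon}.\tag{12}$$

*Proof.* Put

$$\delta_j=r^j/\varepsilon,\qquad q_j=r^{j/2}/2,\qquad t_1=\delta_0,\qquad t_{j+1}=t_j+3\delta_j.$$

The stimulus consists of $d+1$ rectangular pulses. Pulse $0$ delivers charge $\int u\,dt=1-q_1$ on $[0,\delta_0]$. For $1\le j\le d$, pulse $j$ delivers charge $2q_j$ on $[t_j,t_j+\delta_j]$. Each pulse has energy at most $\varepsilon$, and all end before $2\delta_0$. Pulses $1,\dots,d$ together carry charge at most $1/19$.

The chain alternates $d$ driven *sensors* with $d$ undriven *relays*, and relay $d$ is the output. The synapses are as follows:

- Sensor $j$ contacts relay $j$ without delay. The weight is $2$ for $j=1$ and $2/5$ for $j\ge2$.
- For $j\ge2$, relay $j-1$ contacts sensor $j$ twice: with weight $2$ at delay $\delta_{j-1}$, and with weight $1-q_j$ at delay $2\delta_{j-1}$.

Let $\mathcal I_1=[0,2\delta_0]$, and let $\mathcal I_j=[t_{j-1},t_j+\delta_j]$ for $j\ge2$. Each $\mathcal I_j$ has length at most $4\delta_{j-1}$.

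Call a trial *good* if $\operatorname{osc}W\le q_1/4$ on $\mathcal I_1$ for every neuron, and $\operatorname{osc}W\le q_j/4$ on $\mathcal I_j$ for sensor $j\ge2$. Since $q_j^2/\delta_{j-1}=r\varepsilon/4$, Eq. (3) shows that a trial is bad with probability at most $Cd\,e^{-cr\varepsilon}$.

During $\mathcal I_j$, the leak removes at most $8\gamma\delta_{j-1}\le q_j/4$ from a charge of at most $2$, provided $A\ge64\gamma$. So on a good trial, each potential on $\mathcal I_1$ equals the charge received since time $0$ or the last reset, to within $q_1/2\le1/80$. For sensor $j$ after a reset in $\mathcal I_j$, the error on $\mathcal I_j$ is at most $q_j/2$.

We now follow a good trial. Every sensor stays below $1-q_1/2$ until $t_1$. Without a spike it would reach $1+q_1/2$ by the end of pulse $1$, so it fires during that pulse. After this, a sensor that is not kicked stays within $1/10$ of zero. In particular, sensor $1$ fires exactly once in $\mathcal I_1$, and so does relay $1$, at a time in $(t_1,t_1+\delta_1]$.

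Assume that relay $j-1$ fires exactly once in $\mathcal I_1$, during pulse $j-1$. Its first kick arrives after that pulse has ended. It makes sensor $j$ fire a second time and resets it. Its second kick arrives by $t_j$, and no stimulus is applied between the reset and $t_j$.

Sensor $j$ is therefore below $1-q_j/2$ until $t_j$, when it is within $q_j/2$ of $1-q_j$. Pulse $j$ adds $2q_j$ and makes it fire a third time. It receives no further kicks and fires no more in $\mathcal I_1$.

Relay $j$ is below $4/5+1/80$ after two kicks and above $6/5-1/80$ after three. So it fires exactly once, during pulse $j$, which completes the induction.

On a good trial the output thus fires in $(t_d,t_d+\delta_d]$. It receives only excitatory kicks, so the estimate for rare events applies to bad trials. This gives (12). ∎

Two choices of parameters are of interest. For fixed $d$, take $r$ to be a sufficiently large multiple of $(\ln E)/E$. Together with Result 2, this shows that the best jitter of the chain satisfies

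$$\frac{c_d}{E^{d+1}}\le J\le\frac{C_d(\ln E)^d}{E^{d+1}}\tag{13}$$

for large $E$. No fixed wiring diagram of driven depth $d$ has a better exponent, however its weights and delays are tuned.

Alternatively, take $r=1/400$ and $E=d^2$ with $d$ large. The $N=2d$ neurons then achieve

$$J\le Ce^{-cN}.\tag{14}$$

By (9), a fan-in at the same energy needs exponentially many synapses to match this. So does any feedforward network whose paths have bounded length.

These gains do not depend on raising the average energy per neuron. Suppose $N$ neurons are available and the total energy delivered to them may not exceed $N$. Driving only about $N/(A\ln^2N)$ of them in Result 3 gives $J=O(N^{-2}\ln^4N)$. A chain with $d=\lfloor N^{1/3}\rfloor$ and $E=d^2$ gives $J\le Ce^{-cN^{1/3}}$.

## V. Conclusion

These results bear on two matters. The first is the dependence of noise on the message. The slope rule describes the jitter of a given smooth stimulus, whereas Result 1 gives the least jitter over all stimuli of large energy $E$, including its constant. Any account of the timing code of Eq. (1) must respect this floor.

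The second is architecture. The $\sqrt N$ gain of the median is not a limit on error correction. Convergence can gain a factor $N^2$, up to logarithms, and no more. Each further driven neuron in series can gain a further power of the stimulus energy.

The statements are theorems about an idealized model. The stimuli are designed for the circuit and have short latencies, and synapses are instantaneous with exact weights and delays. There is no refractory period. The last stages of the chain need very fine tuning, so synaptic noise and finite time constants would end the exponential gain after some number of stages. The logarithmic gaps in (10) and (13) remain open, as do the best exponential rate in (14) and lower bounds for recurrent networks.

## References

[1] H. L. Bryant and J. P. Segundo, J. Physiol. **260**, 279 (1976).

[2] Z. F. Mainen and T. J. Sejnowski, Science **268**, 1503 (1995).

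[3] G. A. Cecchi, M. Sigman, J.-M. Alonso, L. Martínez, D. R. Chialvo and M. O. Magnasco, Proc. Natl. Acad. Sci. USA **97**, 5557 (2000); arXiv:cond-mat/0004492.

[4] R. B. Stein, Biophys. J. **7**, 37 (1967).

[5] J. Moehlis, E. Shea-Brown and H. Rabitz, J. Comput. Nonlinear Dyn. **1**, 358 (2006).

[6] Y. Ahmadian, A. M. Packer, R. Yuste and L. Paninski, J. Neurophysiol. **106**, 1038 (2011).

[7] A. Iolov, S. Ditlevsen and A. Longtin, J. Neural Eng. **11**, 046004 (2014).

[8] T. R. Gingrich and J. M. Horowitz, Phys. Rev. Lett. **119**, 170601 (2017).

[9] T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020).

[10] D. J. Needleman, P. H. E. Tiesinga and T. J. Sejnowski, Physica D **155**, 324 (2001).

[11] M. Diesmann, M.-O. Gewaltig and A. Aertsen, Nature **402**, 529 (1999).

[12] M. C. Reed, J. J. Blum and C. C. Mitchell, J. Comput. Neurosci. **13**, 35 (2002).

[13] C. Mitchell and M. Reed, SIAM J. Appl. Math. **68**, 720 (2007).

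[14] L. M. Ricciardi and S. Sato, J. Appl. Probab. **25**, 43 (1988).

[15] J. Kuelbs and W. V. Li, "Some shift inequalities for Gaussian measures," in *High Dimensional Probability*, Progr. Probab. **43**, 233 (Birkhäuser, 1998).

[16] F. Pouille and M. Scanziani, Science **293**, 1159 (2001).

[17] I. A. Ibragimov and R. Z. Has'minskii, *Statistical Estimation: Asymptotic Theory* (Springer, 1981).

[18] J. P. M. Schalkwijk and T. Kailath, IEEE Trans. Inf. Theory **12**, 172 (1966).
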